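\documentclass[a4paper]{article}

\usepackage{amssymb, amsmath, amsthm}

\numberwithin{equation}{section}

\title{Hilbert transforms along Lipschitz direction fields:\\ A short proof for the lacunary model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Guo and Thiele showed that the truncated Hilbert transform along a planar direction field is bounded on $L^p(\R^2)$, $1<p<\infty$, when the slope of the field is a Lipschitz function rounded down to a power of two. We give a short proof. Once the level sets of the slope are sorted by parity, Littlewood--Paley operators of small scale no longer see the jumps of the field. What remains is a square function bound, which follows from one multiplier identity and classical inequalities.
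\end{abstract}

\section{Introduction}

Singular integrals and maximal averages along a variable direction in the plane have a large literature, for which we refer to the memoir \cite{LL} and the survey \cite{DP2}. The basic singular integral is attached to a measurable slope $u:\R^2\to(0,1]$ and acts on Schwartz functions by
\begin{equation}
H_uf(x,y)=p.v.\int_{-1}^1 f(x-t,y-u(x,y)t)\,\frac{dt}{t}.
\end{equation}
It is unbounded for general $u$. Two kinds of hypotheses concern us here.

The first is regularity. Stein conjectured a weak $L^2$ bound for Lipschitz fields with small Lipschitz constant, and a proof of the strong $L^2$ bound was recently announced in \cite{OAI}. We make no use of that result.

The second is lacunarity of the range of $u$. For averages this is enough, by a theorem of Nagel, Stein and Wainger.

\begin{thm}[\cite{NSW}]\label{nsw}
The operator
\begin{equation}
\M f(x,y)=\sup_{j\in\Z,\ j\ge0}\ \sup_{\epsilon>0}\ \frac1{2\epsilon}\int_{-\epsilon}^{\epsilon}|f(x-t,y-2^{-j}t)|\,dt
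\end{equation}
is bounded on $L^p(\R^2)$ for $1<p\le\infty$.
\end{thm}

Karagulyan \cite{Ka} showed that the analogous statement for the Hilbert transform is false. Guo and Thiele \cite{GT} found that boundedness is restored if the lacunary slope is obtained by rounding a Lipschitz function. The aim of this note is a simpler proof of their theorem, which we state as follows.

\begin{thm}\label{main}
Let $u:\R^2\to(0,1]$ satisfy
\begin{equation}\label{lip}
|u(x,y)-u(x,y')|\le|y-y'|\qquad\text{for all }x,y,y'\in\R.
\end{equation}
Let $v:\R^2\to\{1,2^{-1},2^{-2},\dots\}$ be measurable with $v\le u\le 2v$. Then, for $1<p<\infty$ and all Schwartz functions $f$,
\begin{equation}
\|H_vf\|_p\le C_p\|f\|_p,
\end{equation}
where $C_p$ depends on $p$ alone.
\end{thm}

Theorem 1.2 of \cite{GT} is the case $\|u\|_{Lip}\le1$ and $\log_2v=[\log_2u]$, with either convention for the integer part. The argument in \cite{GT} also uses only the vertical condition \eqref{lip}, so the novelty here lies in the proof.

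We deduce Theorem \ref{main} from an estimate in which $u$ and $v$ do not occur. Fix a real even Schwartz function $\phi$ with $\phi(0)=1$ and $\widehat\phi$ supported in $[-1/2,1/2]$. For integers $j\ge0$ put
\begin{equation}
T_jf(x,y)=p.v.\int_\R f(x-t,y-2^{-j}t)\,\phi(t)\,\frac{dt}{t}.
\end{equation}
We write $(\xi,\eta)$ for the frequency variables dual to $(x,y)$.

\begin{thm}\label{square}
Let $\gamma$ be a smooth function supported in $\{1/2\le|\eta|\le2\}$, and let $P_k$ be the operator with Fourier multiplier $\gamma(2^{-k}\eta)$. Then, for $1<p<\infty$ and all Schwartz functions $f$,
\begin{equation}
\Big\|\Big(\sum_{k\ge1}\ \max_{0\le j<k}|T_jP_kf|^2\Big)^{1/2}\Big\|_p\le C_{p,\phi,\gamma}\|f\|_p.
\end{equation}
\end{thm}

This is a variant of an estimate of Demeter and Di Plinio \cite[Section 3]{DD}, who use annular in place of vertical frequency projections. We prove it directly in Section \ref{secsquare}. The only results quoted in this note are Theorem \ref{nsw} and classical one-dimensional inequalities, all of which also underlie \cite{GT}.

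We close by comparing with earlier arguments. Guo and Thiele split $\widehat f$ into several regions, remove the truncation, and decompose in both frequency variables. They sum a series of conical pieces by means of the Marcinkiewicz multiplier theorem with decaying symbol bounds, and arrive at a model operator. There they move a compactly supported Littlewood--Paley kernel to the dual function. The jumps of $v$ produce two error terms, which require their own analysis. Saari and Thiele \cite{ST} follow the same scheme for hyperbolic cross multipliers. Di Plinio and Parissis \cite{DP1} extend the theorem to lacunary sets of finite order using rough conical projections, and remark that a reduction to a square function is implicit in their proof. For Lipschitz slopes, Di Plinio, Guo, Thiele and Zorin-Kranich \cite{DGTZ} obtain an explicit reduction of this kind by means of Jones' beta numbers and outer measures.

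The new step here is Lemma \ref{parity}. If the dual function lives on every second level set of $v$, then a short vertical segment sees only one of these sets, and the kernel can be moved with no error at all. The lemma is indifferent to the operators attached to the level sets, so we can apply it before decomposing in $\xi$. Thus no model operator is needed, and the error terms, the series of conical pieces and the Marcinkiewicz theorem all drop out.

The other ingredients are borrowed. The smooth truncation $T_j$ and the passage to the dual function come from \cite{GT}. Low vertical frequencies are compared with a horizontal singular integral as in \cite[Section 2]{DGTZ}. The reproducing formula with one kernel localized in space and one in frequency is standard, and is used in this setting in \cite{ST}.

\section{The square function: Proof of Theorem \ref{square}}\label{secsquare}

We use the Fourier transform with kernel $e^{-2\pi i(x\xi+y\eta)}$. Implicit constants depend only on $p$ and on fixed auxiliary functions, and $\|f_n\|_{L^p(\ell^2)}$ stands for $\|(\sum_n|f_n|^2)^{1/2}\|_p$. Let $M_1$ and $M_2$ be the Hardy--Littlewood maximal operators in $x$ and in $y$. Recall that convolution on the line with a kernel bounded by $\lambda(1+\lambda|t|)^{-2}$ is pointwise dominated by the maximal function, uniformly in $\lambda>0$.

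Let $\rho$ be a Schwartz function with $\rho(0)=0$, and let $\Delta_k$, $k\in\Z$, have the multipliers $\rho(2^{-k}\xi)$, or else $\rho(2^{-k}\eta)$. For $1<p<\infty$, the Littlewood--Paley inequality \cite[Section 6.1]{Gr} and the Fefferman--Stein inequality \cite{FS}, applied in one variable, give
\begin{align}
\Big\|\Big(\sum_{k,n}|\Delta_kf_n|^2\Big)^{1/2}\Big\|_p&\lesssim\|f_n\|_{L^p(\ell^2)},\label{lp}\\
\|M_1f_n\|_{L^p(\ell^2)}&\lesssim\|f_n\|_{L^p(\ell^2)}.\label{fs}
\end{align}

The Fourier transform of $K=p.v.\,\phi(t)/t$ is the smooth bounded function $m=-i\pi\sign*\,\widehat\phi$. Since $\int\widehat\phi=1$,
\begin{equation}\label{msign}
m(\tau)=-i\pi\sign\tau\qquad\text{for }|\tau|\ge1/2.
\end{equation}
The operator $T_j$ has multiplier $m(\xi+2^{-j}\eta)$. Let $f^{(1)}$ and $f^{(2)}$ be the Schwartz functions with Fourier transforms $m(\xi)\widehat f$ and $m(\eta)\widehat f$. As $|K(t)|\lesssim|t|^{-1}$ and $|K'(t)|\lesssim t^{-2}$, one-dimensional Calder\'on--Zygmund theory gives
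\begin{equation}\label{cz}
\|f^{(1)}\|_p+\|f^{(2)}\|_p\lesssim\|f\|_p.
\end{equation}

The next lemma is a well-known consequence of Theorem \ref{nsw}, going back to A.~C\'ordoba and R.~Fefferman \cite{CF2}. We repeat the standard argument because we need smooth truncations and repeated directions.

\begin{lem}\label{cf}
For $1<p<\infty$ and every sequence of integers $j_n\ge0$,
\[
\|T_{j_n}f_n\|_{L^p(\ell^2)}\lesssim\|f_n\|_{L^p(\ell^2)}.
\]
\end{lem}

\begin{proof}
For a kernel with the above bounds on $K$, $K'$ and $\widehat K$, the inequality of A.~C\'ordoba and C.~Fefferman \cite{CF1} states that
\[
\int_\R|K*h|^2w\le C_s\int_\R|h|^2\,(M(w^s))^{1/s}
\]
for all $w\ge0$ and $s>1$, where $M$ is the Hardy--Littlewood maximal operator. Let $p>2$, $q=(p/2)'$ and $s=(1+q)/2$. We apply this inequality on the lines of slope $2^{-j_n}$, sum over $n$, and use H\"older's inequality and Theorem \ref{nsw} on $L^{q/s}$. For $0\le w\in L^q(\R^2)$ this gives
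\[
\int_{\R^2}\sum_n|T_{j_n}f_n|^2w\lesssim\int_{\R^2}\sum_n|f_n|^2(\M(w^s))^{1/s}\lesssim\|f_n\|_{L^p(\ell^2)}^2\|w\|_q,
\]
which proves the case $p>2$. The case $p=2$ is Plancherel's theorem, and the case $p<2$ follows by duality, since $T_j^*=-T_j$.
\end{proof}

Fix a smooth function $\alpha$ with $1_{[-1,1]}\le\alpha\le1_{[-2,2]}$. Let $B_l$ have multiplier $\alpha(2^{-l}\xi)$, and put $R_l=B_{l+2}-B_{l-3}$. For $0\le j<k$ and $l=k-j$ we claim that
\begin{equation}\label{identity}
T_jP_kf=B_{l-3}P_kf^{(2)}+(1-B_{l+2})P_kf^{(1)}+T_jR_lP_kf.
\end{equation}
Indeed, on the support of $\widehat{P_kf}$ we have $|\eta|\ge1$ and $2^{l-1}\le2^{-j}|\eta|\le2^{l+1}$. Split $1=B_{l-3}+(1-B_{l+2})+R_l$. The first multiplier is supported in $|\xi|\le2^{l-2}$, where $\xi+2^{-j}\eta$ has the sign of $\eta$. The second is supported in $|\xi|\ge2^{l+2}$, where $\xi+2^{-j}\eta$ has the sign of $\xi$. In both regions $|\xi+2^{-j}\eta|\ge2^{l-2}\ge1/2$. By \eqref{msign}, $m(\xi+2^{-j}\eta)$ equals $m(\eta)$ in the first region and $m(\xi)$ in the second. This proves \eqref{identity}.

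Both $B_l$ and $1-B_l$ are pointwise dominated by $M_1$, uniformly in $l$. Hence
\[
\max_{0\le j<k}|T_jP_kf|\lesssim M_1P_kf^{(2)}+M_1P_kf^{(1)}+\Big(\sum_{l=1}^{k}|T_{k-l}R_lP_kf|^2\Big)^{1/2}.
\]
Take the $L^p(\ell^2)$ norm, with $\ell^2$ referring to $k$. The first two terms contribute $\lesssim\|f\|_p$ by \eqref{fs}, \eqref{lp} and \eqref{cz}. By Lemma \ref{cf}, followed by \eqref{lp} first in $x$ and then in $y$, the third contributes
\[
\lesssim\Big\|\Big(\sum_{k,l}|R_lP_kf|^2\Big)^{1/2}\Big\|_p\lesssim\|P_kf\|_{L^p(\ell^2)}\lesssim\|f\|_p.
\]
Theorem \ref{square} is proved.

\section{Proof of Theorem \ref{main}: Initial reductions}

For $j\ge0$ let $E_j=\{v=2^{-j}\}$, and let $A_j$ have multiplier $\alpha(2^{-j}\eta)$. We compare $H_v$ with
\begin{equation}
Sf=\sum_{j\ge0}1_{E_j}\,T_j(1-A_j)f.
\end{equation}
On $E_j$ we have
\[
H_vf-Sf=(H_vf-T_jf)+(T_jA_jf-A_jf^{(1)})+A_jf^{(1)}.
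\]
The first term integrates $f$ along the line of slope $2^{-j}$ against the kernel $(1_{[-1,1]}(t)-\phi(t))/t$. This kernel is $O((1+|t|)^{-2})$, so the term is dominated by $\M f$.

The second term is obtained from $f$ by the multiplier $\sigma(\xi,2^{-j}\eta)$, where
\[
\sigma(\xi,\eta)=\big(m(\xi+\eta)-m(\xi)\big)\,\alpha(\eta).
\]
The function $\sigma$ is smooth, and by \eqref{msign} it is supported in $[-3,3]\times[-2,2]$. The corresponding kernel $2^j\check\sigma(x,2^jy)$ is therefore $O((1+|x|)^{-2}\,2^j(1+2^j|y|)^{-2})$, and the term is dominated by $M_1M_2f$.

The third term is dominated by $M_2f^{(1)}$. All three bounds are uniform in $j$, so
\begin{equation}
|H_vf-Sf|\lesssim\M f+M_1M_2f+M_2f^{(1)}.
\end{equation}
By Theorem \ref{nsw}, the Hardy--Littlewood maximal theorem and \eqref{cz}, the right side has $L^p$ norm $\lesssim\|f\|_p$. It remains to bound $S$.

\section{Proof of Theorem \ref{main}: Main argument}

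Let $\psi=\theta'$, where $\theta\ge0$ is a nonzero even smooth function supported in $[-1/10,1/10]$. For $|\eta|\le2$ we have $\widehat\theta(\eta)=\int\theta(z)\cos(2\pi z\eta)\,dz>0$. Thus $\widehat\psi(0)=0$, while $\widehat\psi(\eta)\ne0$ for $0<|\eta|\le2$. Define
\[
Q_kg(x,y)=\int g(x,y-z)\,2^k\psi(2^kz)\,dz,\qquad
\gamma(\eta)=\frac{\alpha(\eta)-\alpha(2\eta)}{\overline{\widehat\psi(\eta)}},
\]
with $\gamma=0$ where the numerator vanishes. Then $\gamma$ is smooth and supported in $\{1/2\le|\eta|\le2\}$, and the operators $P_k$ of Theorem \ref{square} satisfy $Q_k^*P_k=A_k-A_{k-1}$. Hence, with convergence in $L^2$,
\begin{equation}\label{reproduce}
(1-A_j)f=\sum_{k>j}Q_k^*P_kf.
\end{equation}

Let $E$ be a union of finitely many sets $E_j$ whose indices are all even or all odd. By monotone convergence and the triangle inequality, it suffices to bound $\|1_ESf\|_p$ independently of $E$. By duality, it suffices to show
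\begin{equation}\label{goal}
|\langle Sf,g\rangle|\lesssim\|f\|_p\|g\|_{p'}
\end{equation}
for every bounded measurable $g$ that has bounded support and vanishes outside $E$. Fix such a $g$ and put $g_j=1_{E_j}g$. The Lipschitz condition enters only through the following lemma.

\begin{lem}\label{parity}
For every $k\ge1$ we have, almost everywhere,
\begin{equation}\label{parityineq}
\sum_{0\le j<k}|Q_kg_j|\le|Q_kg|.
\end{equation}
\end{lem}

\begin{proof}
At the point $(x,y)$, the operator $Q_k$ integrates over the segment
\[
I=\{(x,y'):|y'-y|\le2^{-k}/10\}.
\]
The left side of \eqref{parityineq} vanishes unless $I$ meets a set $E_j\subset E$ with $j<k$. Suppose it does. Then $2^{-j}\le u\le2^{1-j}$ at some point of $I$. By \eqref{lip}, the oscillation of $u$ on $I$ is at most $2^{-k}/5<2^{-j-1}$, so
\[
2^{-j-1}<u<2^{2-j}\qquad\text{on }I.
\]
Since $2^{-i}\le u\le2^{1-i}$ on $E_i$, the segment $I$ can meet $E_i$ only if $|i-j|\le1$. By parity, $g$ vanishes on these sets $E_i$ when $i\ne j$. Hence on $I$ we have $g_j=g$ and $g_i=0$ for all $i\ne j$, and \eqref{parityineq} holds at $(x,y)$ with equality.
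\end{proof}

The operators $T_j$ are bounded on $L^2$ and commute with $Q_k^*$, and only finitely many $g_j$ are nonzero. So \eqref{reproduce} gives
\[
\langle Sf,g\rangle=\sum_{j\ge0}\langle T_j(1-A_j)f,g_j\rangle=\sum_{k\ge1}\ \sum_{0\le j<k}\langle T_jP_kf,Q_kg_j\rangle.
\]
By Lemma \ref{parity} and the inequalities of Cauchy--Schwarz and H\"older,
\begin{align*}
|\langle Sf,g\rangle|&\le\int_{\R^2}\sum_{k\ge1}\Big(\max_{0\le j<k}|T_jP_kf|\Big)\,|Q_kg|\\
&\le\Big\|\Big(\sum_{k\ge1}\max_{0\le j<k}|T_jP_kf|^2\Big)^{1/2}\Big\|_p\ \Big\|\Big(\sum_{k\ge1}|Q_kg|^2\Big)^{1/2}\Big\|_{p'}.
\end{align*}
The first factor is $\lesssim\|f\|_p$ by Theorem \ref{square}, and the second is $\lesssim\|g\|_{p'}$ by \eqref{lp}. This is \eqref{goal}, and Theorem \ref{main} follows.

\end{document}
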